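\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\MM{\mathfrak{M}}
\def\rec{\mathrm{rec}}

\title[Entropy and minimax rates for dynamical models]{Entropy and minimax rates for dynamical models observed in noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unknown map generates an orbit, and $n$ consecutive states are observed in Gaussian noise of fixed variance. McGoff and Nobel showed that empirical risk minimization is consistent for model families of zero entropy and can fail for other families. They left rates of convergence open. We show that a debiased risk is consistent for every continuous family, and we find the minimax rates for $\beta$-smooth maps, with no assumption of mixing or stationarity. In dimension at least two the rate is $(\log\log n/\log n)^\beta$. For interval maps there is a phase transition at zero entropy. Under any positive bound on the entropy the rate is $(\log n)^{-\beta}$, up to powers of $\log\log n$. At entropy zero it is $n^{-\min(\beta/7,\,1/4)}$, and for recurrent orbits it is $n^{-\beta/(2\beta+1)}$, up to powers of $\log n$. One empirical risk attains all of these rates. The polynomial bounds rest on a finite-time structure theorem for orbits of zero entropy interval maps.
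\end{abstract}

\maketitle

\section{Introduction}

Fitting a deterministic model to a noisy time series is a routine task in ecology, physics and systems biology. This paper determines how accurately it can be done when the dynamics are known only to be smooth, and how the answer depends on entropy.

Following McGoff and Nobel \cite{MN}, a \emph{continuous family of dynamical models} is a collection $\mathcal D=\{(T_\theta,f_\theta):\theta\in\Theta\}$ of maps $T_\theta:\cX\to\cX$ and observation functions $f_\theta:\cX\to\R$. Here $\Theta$ and $\cX$ are compact metric spaces, and $T_\theta(x)$ and $f_\theta(x)$ are jointly continuous in $(\theta,x)$. Those authors fit such a family by finding the sequence $(f_\theta(T_\theta^kx))_k$ with the least average loss against the data. They prove that this separates signal from noise when the family has zero entropy, and that least squares can be inconsistent when the entropy is positive.

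Two questions remain. Is zero entropy a requirement of this procedure, or of the problem itself? And what are the rates of convergence? The second is raised in \cite[Section 6]{MN}, where it is suggested that rates will need much stronger hypotheses, including mixing.

\subsection{Minimum risk fitting by moments}

For the study of rates, let $T$ be a self-map of $[0,1]^d$, let $x_k=T^kx$, and suppose that we observe
\begin{equation}\label{eq:model}
Y_k=x_k+\varepsilon_k,\qquad k=0,\dots,n.
\end{equation}
The $\varepsilon_k$ are independent $N(0,\sigma^2I_d)$ vectors, and $\sigma>0$ is fixed and known. Both $T$ and $x$ are unknown.

For a multi-index $\alpha$ and $y\in\R^{2d}$, let $H_\alpha(y)=\E(y+\mathrm i\sigma Z)^\alpha$, where $Z$ is standard normal in $\R^{2d}$. This Hermite polynomial satisfies $\E H_\alpha(z+\sigma Z)=z^\alpha$. Define the \emph{moment risk} of a candidate $(T',x')$, with orbit $x_k'$, by
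\[
R_n(T',x')=\max_{P}\ \max_{1\le|\alpha|\le\log n}\
\frac{\bigl|\sum_{k\in P}\bigl[H_\alpha(Y_k,Y_{k+1})-(x'_k,x'_{k+1})^\alpha\bigr]\bigr|}{|P|^{1/2}(\log n)^{2|\alpha|}},
\]
where $P$ ranges over the arithmetic progressions in $\{0,\dots,n-1\}$.

\begin{defn}
Let $\cC$ be a class of pairs $(T',x')$ with $T'$ continuous. A \emph{minimum moment risk estimate} over $\cC$ is a measurable choice of $(\hat T,\hat x)\in\cC$ with $R_n(\hat T,\hat x)\le\inf_{\cC}R_n+1$.
\end{defn}

Such estimates exist, because $\cC$ is separable and $R_n$ is continuous in the uniform metric.

The results come at three levels of generality. For arbitrary continuous families, a debiased risk is consistent whatever the entropy, even under misspecification (Theorem \ref{thm:general}). For $\beta$-smooth maps the moment risk gives a logarithmic rate, which is optimal up to a constant when $d\ge2$ (Theorem \ref{thm:all}). The main result, Theorem \ref{thm:main}, gives the minimax rates for interval maps of topological entropy at most $h$:
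\[
\begin{array}{c|cc}
 &\text{recurrent orbits}&\text{all orbits}\\ \hline
h=0& n^{-\beta/(2\beta+1)}& n^{-\min(\beta/7,\,1/4)}\\
h>0&(\log n)^{-\beta}&(\log n)^{-\beta}
\end{array}
\]
The first row holds up to powers of $\log n$, and the second up to powers of $\log\log n$. Thus zero entropy is not needed for consistency. On the interval, however, it is exactly the entropy constraint under which the sample complexity is polynomial.

\section{Definitions and first results}

\subsection{Consistency without an entropy condition}

Let $\mathcal D$ be a continuous family, let $\ell\ge0$ be a continuous loss, and let $\mathbf V=(V_k)$ be a stationary ergodic process with values in $[0,1]$. Put
\[
\Gamma(\theta)=\inf\E\,\ell(f_\theta(X),V_0),
\]
where the infimum is over all couplings of a random point $X\in\cX$ with $\mathbf V$ for which $(T_\theta^kX,V_k)_{k\ge0}$ is stationary. The minimizers of $\Gamma$ form the set $\Theta_\ell(\mathbf V)$ of best-fitting parameters studied in \cite{MN}.

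\begin{thm}\label{thm:general}
Fix $\mathcal D$, $\ell$, and a noise distribution with moments of all orders. There are estimators $\hat\theta_n(Y_0,\dots,Y_{n-1})$ with the following property. If $\mathbf V$ is as above and $Y_k=V_k+\varepsilon_k$, where the $\varepsilon_k$ are i.i.d.\ with this distribution and independent of $\mathbf V$, then $\hat\theta_n$ converges almost surely to $\Theta_\ell(\mathbf V)$.
\end{thm}

In comparison with \cite[Theorem 4.4]{MN}, the restrictions on the entropy and on the form of the loss are removed. In exchange, the noise law is known and the signal is bounded.

\subsection{Classes of smooth models}

Fix $\beta\ge1$ and put $K=\lceil\beta\rceil$. Let $\|T\|_\beta$ be the least number that bounds the derivatives of $T$ of orders $0,\dots,K-1$ and the $(\beta-K+1)$-H\"older constants of those of order $K-1$. Let $\cH$ be the set of self-maps of $[0,1]^d$ with $\|T\|_\beta\le L$. Write $h(T)$ for topological entropy. For $0\le h\le\infty$ let
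\[
\cC_h=\{(T,x):T\in\cH,\ h(T)\le h,\ x\in[0,1]^d\}.
\]
Let $\cC_h^\rec$ be the subclass in which $x$ is \emph{recurrent}, that is, $T^kx\to x$ along a subsequence. By Poincar\'e's theorem this holds almost surely when the signal is stationary.

An orbit reveals nothing about $T$ in regions that it does not visit, so we measure error along the orbit. Set
\[
\Delta_n=\frac1n\sum_{k<n}|\hat T(x_k)-T(x_k)|,\qquad
\MM_n(\cC)=\inf_{\hat T}\sup_{(T,x)\in\cC}\E\,\Delta_n .
\]
The infimum is over all estimators based on \eqref{eq:model} with values in $\cH$.

Throughout, $c$ and $C$ are positive constants that depend only on $\beta,d,L,\sigma$ and may change from line to line. All bounds are for sufficiently large $n$. Lower bounds require $L\ge L_0(\beta,d)$. We write $\lambda=1+\log_2n$.

\section{Orbits of zero entropy interval maps}

Zero entropy is an asymptotic property of a single map. Uniform rates require a statement about finite orbits that holds for all such maps at once. The following result, proved in Section \ref{sec:structure}, needs no smoothness.

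\begin{thm}\label{thm:structure}
Let $T:[0,1]\to[0,1]$ be continuous with $h(T)=0$, let $x_k=T^kx$, and let $[0,1]$ be partitioned into $m$ intervals.
\begin{enumerate}
\item The set $\{0,\dots,n-1\}$ can be partitioned into at most $5m\lambda$ arithmetic progressions, on each of which $(x_k)$ visits at most two of the intervals. For any two distinct intervals, at most $\lambda$ of the progressions visit both.
\item If $x$ is recurrent, there is a partition into at most $2m\lambda$ arithmetic progressions, on each of which $(x_k)$ visits only one interval.
\end{enumerate}
\end{thm}

In part (1), the order in which the two intervals are visited can be arbitrary (Lemma \ref{lem:design}). This is why the two classes of orbits have different rates.

\section{Signal plus noise: minimax rates}

Put $\psi_n=(\log\log n/\log n)^\beta$.

\begin{thm}\label{thm:all}
For every $d\ge1$ and $\cC\subset\cC_\infty$, minimum moment risk estimates over $\cC$ satisfy $\sup_\cC\E\Delta_n\le C\psi_n$. If $d\ge2$, then
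\[
c\psi_n\le\MM_n(\cC_\infty^\rec)\le\MM_n(\cC_\infty)\le C\psi_n .
\]
\end{thm}

\begin{thm}\label{thm:main}
Let $d=1$.
\begin{enumerate}
\item For every $h>0$,
\[
\psi_n(\log\log n)^{-C}\le\MM_n(\cC_h^\rec)\le\MM_n(\cC_h)\le C\psi_n.
\]
\item $(\log n)^{-C}\le n^{\beta/(2\beta+1)}\,\MM_n(\cC_0^\rec)\le(\log n)^C$.
\item $(\log n)^{-C}\le n^{\min(\beta/7,\,1/4)}\,\MM_n(\cC_0)\le(\log n)^C$.
\end{enumerate}
Each upper bound is attained by minimum moment risk estimates over the class in question.
\end{thm}

The exponent $1/7$ arises as follows. At resolution $\tau$, Theorem \ref{thm:structure} divides the data into about $1/\tau$ Gaussian mixtures with two components, each with about $n\tau$ observations. Such a mixture can be located to accuracy $(n\tau)^{-1/6}$, which equals $\tau$ when $\tau=n^{-1/7}$.

The phase transition is special to the interval. In higher dimensions even a compact family of zero entropy maps, which is the setting of \cite{MN}, can be almost as hard as the whole of $\cH$.

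\begin{thm}\label{thm:plane}
For $d\ge2$ there is a family $\mathcal F\subset\cH$ of zero entropy maps, compact in the uniform metric, such that
$\MM_n(\mathcal F\times[0,1]^d)\ge\psi_n(\log\log n)^{-C}$.
\end{thm}

Finally, the rate in Theorem \ref{thm:main}(3) cannot be reached by first recovering the orbit to polynomial accuracy.

\begin{prop}\label{prop:denoise}
Let $d=1$. Any estimates $\tilde x_k$ of the states satisfy
$\sup_{\cC_0}\E\,\frac1n\sum_{k<n}|\tilde x_k-x_k|\ge(\log n)^{-C}$.
\end{prop}

\section{Examples of dynamical models}

\begin{example}[The full logistic family]
The maps $T_a(x)=ax(1-x)$ are treated in \cite{MN} for $a\le3.5$, where the entropy vanishes. Theorem \ref{thm:general} covers all $a\in[0,4]$, with any continuous observation function. The signal need not come from a logistic map.
\end{example}

\begin{example}[Populations with an unknown growth law]
A continuous interval map has zero entropy exactly when all its periods are powers of two; see \cite{Ruette}. Thus $\cC_0$ contains monotone growth laws and all stages of a period-doubling cascade, including its limit. Theorem \ref{thm:main} shows that this qualitative assumption suffices for a polynomial rate. For a stationary population, the growth law can be estimated at essentially the rate of regression with exactly observed covariates \cite{Stone}.
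\end{example}

\section{Discussion of rates and related work}

The closest earlier work is that of McGoff and Nobel \cite{MN,MNvar}, whose variational theorem is used to prove Theorem \ref{thm:general}. Consistency of maximum likelihood under mixing and related conditions is proved in \cite{MMNP}, and the area is surveyed in \cite{MMP}. Lalley \cite{Lalley} and Lalley and Nobel \cite{LN} study recovery of the states. The latter paper asks whether estimation remains possible when noise removal is not. Theorem \ref{thm:all} shows that it does for all smooth maps. Theorem \ref{thm:main}(3) and Proposition \ref{prop:denoise} separate the two tasks even at zero entropy.

Polynomial rates are known for stochastic systems whose states are observed exactly; see, for example, \cite{ZT}. They are also known for differential equations observed along suitably designed trajectories \cite{Schotz,SS}. In \eqref{eq:model} the input of every transition is noisy, and neither the design nor the sampling interval can be chosen. We know of no earlier minimax rates for H\"older classes in this model.

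Logarithmic rates are familiar in regression with Gaussian errors in the covariates \cite{FT}, and the ratio $\log\log n/\log n$ appears in deconvolution with compact support \cite{Meister}. Lower bounds for independent covariates do not apply here, since the unknown map itself generates the covariates and long blocks of observations carry additional information. Debiasing by Hermite polynomials is classical \cite{Stefanski}, and maximizing normalized residuals over many index sets goes back to Nemirovski \cite{Nem}. The rate $n^{-1/6}$ for mixtures with two components, and its analysis by moments, are due to Heinrich and Kahn \cite{HK} and Wu and Yang \cite{WY}. Section \ref{sec:upper} uses the interpolation idea of \cite{WY}.

On the dynamical side, Lemma \ref{lem:alt} is a form of the ``no division'' theorem of Li, Misiurewicz, Pianigiani and Yorke \cite{LMPY}. We include a short proof. Asymptotic descriptions of zero entropy orbits appear in \cite{Smital,LOYZ}. What is new in Theorem \ref{thm:structure} is the finite-time count, uniform over maps and initial states. The lower bounds use a quantitative version of the classical square root construction for interval maps; see \cite{Ruette}, and see \cite{MS} for smooth examples with infinitely many period doublings.

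\subsection{Generalizations and future work}

The rates above assume that the full state is observed and that the noise is Gaussian with known variance. They are worst-case rates, so particular chaotic families may be easier. We have not determined the logarithmic factors in Theorem \ref{thm:main}, and we do not claim that $R_n$ can be minimized efficiently.

\section{Debiased risks (proofs)}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $v\in[0,1]^k$ let
\[
r_k(\theta,v)=\min_{x}\frac1k\sum_{j<k}\ell(f_\theta(T_\theta^jx),v_j).
\]
These functions are continuous and uniformly bounded. The variational theorem of \cite{MNvar} states that $r_n(\theta,V_0,\dots,V_{n-1})\to\Gamma(\theta)$ almost surely, for each $\theta$. Hence $\Gamma_k(\theta):=\E\,r_k(\theta,V_0,\dots,V_{k-1})$ tends to $\Gamma(\theta)$.

Using Bernstein polynomials, choose a polynomial $p_k(\theta,v)$ in $v$, with coefficients continuous in $\theta$, that is uniformly within $1/k$ of $r_k$. The operator $p\mapsto\E p(\cdot+\varepsilon)$ is triangular with unit diagonal on polynomials. So there is a polynomial $p_k^*$ of the same kind with $\E p_k^*(\theta,v+\varepsilon)=p_k(\theta,v)$.

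Let $B_{n,k}(\theta)$ be the average of $p_k^*(\theta,\cdot)$ over all blocks of $k$ consecutive terms of $Y_0,\dots,Y_{n-1}$. Let $A_{n,k}(\theta)$ be the corresponding average of $r_k(\theta,\cdot)$ for $\mathbf V$. Given $\mathbf V$, the terms of $B_{n,k}$ are $k$-dependent. Treating each monomial separately gives
\[
\E\sup_\theta|B_{n,k}-\E(B_{n,k}\mid\mathbf V)|^4\le C_kn^{-2}\qquad(n\ge2k),
\]
where $C_k$ does not depend on $\mathbf V$. Choose $k_n\to\infty$ so slowly that eventually $k_n\le\sqrt n$ and $C_{k_n}\le\sqrt n$. Then $\sup_\theta|B_{n,k_n}-A_{n,k_n}|\to0$ almost surely. Let $\hat\theta_n$ minimize $B_{n,k_n}$ to within $1/n$.

Cutting a block of length $k$ into blocks of length $j$, and averaging over the $j$ offsets, gives
$kr_k(\theta,v)\ge\sum_{i=0}^{k-j}r_j(\theta,v_i,\dots,v_{i+j-1})$.
Therefore, for fixed $j$ and uniformly in $\theta$,
\[
A_{n,j}(\theta)-o(1)\le A_{n,k_n}(\theta)\le r_n(\theta,V_0,\dots,V_{n-1})+o(1).
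\]
By the ergodic theorem and equicontinuity, $A_{n,j}\to\Gamma_j$ uniformly, almost surely. Fix a sequence $\theta^{(l)}$ with $\Gamma(\theta^{(l)})\to\inf\Gamma$. Almost surely, every limit point $\theta$ of $\hat\theta_n$ satisfies $\Gamma_j(\theta)\le\Gamma(\theta^{(l)})$ for all $j$ and $l$. Letting $j,l\to\infty$ gives $\theta\in\Theta_\ell(\mathbf V)$.
\end{proof}

We return to the model \eqref{eq:model}. For a polynomial $G$, let $\|G\|$ be the sum of the absolute values of its coefficients. Write $\hat x_k=\hat T^k\hat x$.

\begin{lemma}\label{lem:moments}
Let $(T,x)\in\cC$, and let $(\hat T,\hat x)$ be a minimum moment risk estimate over $\cC$. With probability at least $1-1/n$, for all progressions $P$ and all polynomials $G$ of degree $j\le\log n$,
\[
\Bigl|\frac1{|P|}\sum_{k\in P}\bigl[G(x_k,x_{k+1})-G(\hat x_k,\hat x_{k+1})\bigr]\Bigr|\le\frac{3\|G\|(\log n)^{2j}}{|P|^{1/2}} .
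\]
\end{lemma}

\begin{proof}
Let $W$ be one of the sums in the definition of $R_n(T,x)$, with $|\alpha|=j$. Its terms have mean zero, and terms whose indices differ by at least two are independent. By the definition of $H_\alpha$ and H\"older's inequality, each term has $L^2$ norm at most $(C\sqrt j)^j$. Since $W$ is a polynomial of degree at most $j$ in Gaussian variables, hypercontractivity gives $\|W\|_p\le p^{j/2}\|W\|_2$ for $p\ge2$.

Take $p=10\log n$. By Markov's inequality, $|W|\le|P|^{1/2}(C\log n)^j$ except with probability $n^{-10}$. There are at most $n^3(1+\log n)^{2d}$ pairs $(P,\alpha)$. So with probability at least $1-1/n$ we have $R_n(T,x)\le1$, and then $R_n(\hat T,\hat x)\le2$. The triangle inequality completes the proof.
\end{proof}

All upper bounds are proved on the event in this lemma. Its complement contributes $O(1/n)$ to $\E\Delta_n$.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:all} and \ref{thm:main}(1)]
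Let $m=\lfloor\log n/(20\log\log n)\rfloor$. By Jackson's theorem, the $l$th coordinate of $\hat T$ is uniformly within $Cm^{-\beta}$ of a polynomial $p$ of degree at most $m$. The polynomial $G(u,v)=(v_l-p(u))^2$ is bounded by $C$ on the cube. Expanding it in Chebyshev polynomials shows that $\|G\|\le C^m$. Lemma \ref{lem:moments} gives
\[
\frac1n\sum_{k<n}(T_l(x_k)-p(x_k))^2\le Cm^{-2\beta}+C^m(\log n)^{4m}n^{-1/2}\le Cm^{-2\beta}.
\]
Hence $\Delta_n\le Cm^{-\beta}\le C\psi_n$.
\end{proof}

\section{Zero entropy orbits (proofs)}\label{sec:structure}

We use three standard facts \cite{Ruette}. Powers of a zero entropy map have zero entropy. A recurrent point and its images are recurrent for every power of the map. Finally, an interval map has positive entropy if some power has a \emph{horseshoe}: two nondegenerate closed intervals with disjoint interiors, each mapped over their union.

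\begin{lemma}\label{lem:alt}
Let $g$ be a continuous interval map with $h(g)=0$, and let $y_j=g^jy_0$. If $y_m\le y_0<y_1$ for some $m\ge2$, then there is $z$ such that $y_j<z$ for even $j\le m$ and $y_j>z$ for odd $j\le m$. The same holds with all inequalities between points reversed.
\end{lemma}

\begin{proof}
Let $b=\max_{j\le m}y_j$. The maximum is attained before time $m$, so $g(b)\le b$. Equality would force $y_m=b$, so $g(b)<b$. Thus $g$ has a fixed point $z\in(y_0,b)$.

Let $A_j$ be the closed interval with endpoints $z$ and $y_j$. Then $g(A_j)\supset A_{j+1}$ and $A_m\supset A_0$. So each of $A_0,\dots,A_m$ covers every one of them under some positive iterate. In particular none is degenerate.

Suppose that $y_j$ and $y_{j+1}$ lie on the same side of $z$ for some $j<m$. The sequence crosses $z$ in both directions, so there is $i<m$ with $y_i$ on that side and $y_{i+1}$ on the other. Let $B$ be the closed interval between $y_i$ and $y_j$, and let $B'$ be the shorter of $A_i,A_j$. Then $B\cup B'$ is the longer one. Since $g(B)\supset A_{i+1}$, there are $N,N'\ge1$ such that $g^N(B)$ and $g^{N'}(B')$ both contain $B\cup B'$. Then $B,B'$ form a horseshoe for $g^{NN'}$, a contradiction.
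\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Consider first an orbit $(y_t)$ of a zero entropy map $g$. Call a time $t$ \emph{rising} if $g(y_t)>y_t$ and \emph{falling} if $g(y_t)<y_t$. Say that $t<u$ are \emph{linked} if $t$ is rising and $y_u\le y_t$, or if $t$ is falling and $y_u\ge y_t$.

Suppose that $t$ is rising and linked to $u>t$. Then $u$ is rising too. Otherwise $y_{u+1}\le y_u\le y_t$, contrary to Lemma \ref{lem:alt} on the times $t,\dots,u+1$. Together with the symmetric statement and the lemma, this gives two facts:
\begin{itemize}
\item[(a)] every value at a rising time is less than every value at a falling time;
\item[(b)] if $t<u$ are linked, then the times $t,\dots,u$ alternate between rising and falling.
\end{itemize}

(1) There are $m-1$ boundaries between consecutive intervals of the partition. A set of times \emph{crosses} a boundary if its values lie on both sides of it. We build a tree of \emph{nodes}. A node at level $j$ is a progression of step $2^j$ that crosses some boundary, and its values form an orbit segment of $g=T^{2^j}$. The root is $\{0,\dots,n-1\}$. If the root crosses no boundary there is nothing to prove. Each node will be divided into final \emph{pieces} and nodes of the next level.

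Let $P$ be a node that crosses $b\ge1$ boundaries. The times at which the value is fixed by $g$ form a terminal segment with constant value. Make it a piece if it is nonempty. Divide the remaining times of $P$ into consecutive \emph{blocks}, by cutting between successive times unless some linked pair of these times spans the cut.

By (b), the rising part $U_i$ and the falling part $D_i$ of the $i$th block are progressions of step $2^{j+1}$, possibly empty. Different blocks contain no linked pair. By this and (a), the sets of values on the nonempty parts are strictly ordered:
\begin{equation}\label{eq:order}
U_1<U_2<\cdots<D_2<D_1 .
\end{equation}

Consider the least and the greatest value taken on a block and all later blocks. \emph{Label} the block by the pair of intervals that contain these two values. The labels move inward, so they change at most $b$ times. Call a block \emph{split} if one of its two parts crosses a boundary. By \eqref{eq:order}:
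\begin{itemize}
\item there are at most $b$ split blocks;
\item the label changes after each split block;
\item an unsplit block takes its values in the intervals of its label.
\end{itemize}
So the unsplit blocks with a given label are consecutive. Make their union a piece. A nonempty part of a split block becomes a node if it crosses a boundary, and a piece otherwise. In all, $P$ yields at most $1+(b+1)+2b\le5b$ pieces.

By \eqref{eq:order} and induction, the value sets of the nodes at one level have disjoint convex hulls. Hence each boundary is crossed by at most one node per level. A node has at least two elements, so there are at most $\lambda$ levels and at most $5m\lambda$ pieces. A piece that visits intervals $I<I'$ has label $(I,I')$, and its node crosses the right boundary of $I$. There is at most one such piece per level.

(2) Let $y_0$ be recurrent for $g$ and not fixed. Then no $y_t$ is fixed. Assume by symmetry that time $0$ is rising, and choose $u_i\to\infty$ with $y_{u_i}\to y_0$. If $y_{u_i}\le y_0$ infinitely often, put $t=0$. Otherwise put $t=u_i$ for a large $i$, so that $t$ is rising and $y_t>y_0$. In both cases $t$ is linked to arbitrarily large times. By (b), rising and falling alternate from time $t$ on. By continuity, times $j$ and $u_i+j$ have the same type for large $i$. So the alternation holds from time $0$.

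By (a), we may therefore divide each node into its even and odd terms, whose values have disjoint hulls. Make each half a node if it crosses a boundary, and a piece otherwise. There are at most $m-1$ nodes per level, and so at most $2m\lambda$ pieces.
\end{proof}

\section{Polynomial upper bounds (proofs)}\label{sec:upper}

In this section $d=1$, both $T$ and $\hat T$ have zero entropy, and $e=\hat T-T$. We write $A\lesssim B$ for $A\le(\log n)^CB$. Set
\[
(\gamma,\tau)=
\begin{cases}
(\beta,\ n^{-1/(2\beta+1)})&\text{for the class }\cC_0^\rec,\\
(\min(\beta,7/4),\ n^{-1/7})&\text{for the class }\cC_0 .
\end{cases}
\]
In both cases we must show that $\Delta_n\lesssim\tau^\gamma$.

\subsection{A common partition for the two orbits}

Divide $[0,1]$ into $\lceil1/\tau\rceil$ equal intervals. On each of them, $e$ is within $C\tau^\gamma$ of a polynomial of degree less than $\gamma$. Cut further where this polynomial changes sign. This gives $O(1/\tau)$ intervals $I$ of length at most $\tau$, with signs $s_I\in\{-1,1\}$, such that
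\begin{equation}\label{eq:sign}
|e|\le s_Ie+C\tau^\gamma\quad\text{on }I.
\end{equation}

Apply Theorem \ref{thm:structure} to $(T,x)$ and this partition. Let $P$ be one of the resulting progressions, and let $I,I'$ be the intervals it visits. Choose $p\in I$ and $p'\in I'$. If only one interval is visited, take $I=I'$ and $p=p'$.

The partition used for the estimated orbit depends on $P$. Cut $[0,1]$ at the points $p\pm2^i\tau$ and $p'\pm2^i\tau$ for $i\ge0$, counting each cut point as an interval by itself. This gives only $O(\lambda)$ intervals. Apply Theorem \ref{thm:structure} to $(\hat T,\hat x)$ and this partition, and intersect the resulting progressions with $P$. Call the nonempty intersections \emph{cells}.

Cells are progressions, and each $P$ contains $O(\lambda^2)$ of them. The total number of cells is therefore $O(\lambda^3/\tau)$. By concavity,
\begin{equation}\label{eq:concave}
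\frac1n\sum_{\text{cells }Q}|Q|^{1-t}\lesssim(n\tau)^{-t}\qquad(0\le t\le1).
\end{equation}

For a cell $Q$, let $\nu$ and $\hat\nu$ be the empirical distributions of $(x_k)_{k\in Q}$ and $(\hat x_k)_{k\in Q}$. Then $\Delta_n=n^{-1}\sum_Q|Q|\int|e|\,d\nu$. Let $j=\max(K,3)$ and $\delta=\delta_Q=3(\log n)^{2j}|Q|^{-1/2}$. By Lemma \ref{lem:moments},
\begin{equation}\label{eq:match}
\Bigl|\int G(u,Tu)\,d\nu-\int G(u,\hat Tu)\,d\hat\nu\Bigr|\le\|G\|\delta\qquad(\deg G\le j).
\end{equation}

\subsection{Recurrent orbits}

Here we use part (2) of Theorem \ref{thm:structure} for both orbits. So $\nu$ is carried by $I$, and $\hat\nu$ by one interval of the second partition. On that interval either $|u-p|\le\tau$, or $u-p$ has constant sign and varies by a factor of at most two. Comparing first moments gives $|u-p|\le2(\tau+\delta)$ on the support of $\hat\nu$.

Let $\Pi$ be the Taylor polynomial of $\hat T$ at $p$ of degree $K-1$. Apply \eqref{eq:match} to $G(u,v)=\Pi(u)-v$. For $\delta\le1$ this gives $|\int e\,d\nu|\le C(\tau^\beta+\delta)$, and for $\delta>1$ the same bound is trivial. By \eqref{eq:sign} and \eqref{eq:concave},
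\[
\Delta_n\lesssim\tau^\beta+(n\tau)^{-1/2}=2\tau^\beta .
\]
This is the upper bound in Theorem \ref{thm:main}(2).

\subsection{Arbitrary orbits}

Now $1\le\gamma\le7/4$. For $F=\hat T$ or $F=e$, let $F'$ be the derivative if $\gamma>1$, and set $F'=0$ if $\gamma=1$. In both cases $F'$ is bounded, $|F'(u)-F'(z)|\le C|u-z|^{\gamma-1}$, and
\begin{equation}\label{eq:taylor}
|F(u)-F(z)-F'(z)(u-z)|\le C|u-z|^\gamma .
\end{equation}
Write $\Lambda_z(u)=\hat T(z)+\hat T'(z)(u-z)$.

Fix a cell $Q\subset P$. Let $r=r_Q$ be the least number of the form $2^i\tau$, $i\ge0$, with $r^3\ge\delta$. We aim for the bound
\begin{equation}\label{eq:goal}
\int|e|\,d\nu\le Cr^\gamma ,
\end{equation}
and may assume that $r\le1$. Let $a$ and $b$ be the conditional means of $\nu$ on $I$ and $I'$. If one of these intervals has no mass, use $p$ or $p'$ in place of its mean. Assume that $a\le b$, and put $s=b-a$.

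\begin{lemma}\label{lem:wide}
If $s>8r$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $D(u)$ be the distance from $u$ to $\{a,b\}$. We first show that
\begin{equation}\label{eq:local}
\int D^2(D+s)\,d\hat\nu\le Cr^2s .
\end{equation}
Put $g=(u-a)(u-b)$, $g_a=(u-a)g$ and $g_b=(u-b)g$. Then $|g|\ge D^2$, and both $|g_a|$ and $|g_b|$ are at least $D^2\max(D,s/2)$.

Expand these polynomials around $a$ on $I$ and around $b$ on $I'$. The linear terms integrate to zero, so $|\int g\,d\nu|\le r^2$, while $|\int g_a\,d\nu|$ and $|\int g_b\,d\nu|$ are at most $3r^2s$. Since $\|g\|\le4$ and $\|g_a\|,\|g_b\|\le8$, inequality \eqref{eq:match} gives
\begin{equation}\label{eq:three}
\Bigl|\int g\,d\hat\nu\Bigr|\le5r^2,\qquad
\Bigl|\int g_a\,d\hat\nu\Bigr|\le4r^2s,\qquad
\Bigl|\int g_b\,d\hat\nu\Bigr|\le4r^2s .
\end{equation}

The measure $\hat\nu$ is carried by two intervals $J_1,J_2$ of the second partition, possibly equal. Each is either \emph{near}, meaning contained in the closed $4r$-neighborhood of $p$ or $p'$, or \emph{far}, meaning disjoint from both neighborhoods. On a far interval $D>3r$.

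Suppose that both are far. Then $\hat\nu$ misses one of the three components of $\R\setminus\{a,b\}$, so one of $g,g_a,g_b$ has constant sign on its support. The corresponding integral has modulus at least $9r^2$ for $g$, and at least $9r^2s/2$ for $g_a$ or $g_b$. This contradicts \eqref{eq:three}.

So we may assume, by symmetry, that $J_1$ is near $p$. Then $|u-a|\le5r$ and $|g_a|\le Cr^2s$ on $J_1$. If $J_2$ is also near, then \eqref{eq:local} is immediate. If $J_2$ is far, then $g_a$ has constant sign on it, and \eqref{eq:three} gives $\int_{J_2}|g_a|\,d\hat\nu\le Cr^2s$. This proves \eqref{eq:local}. The same bound clearly holds for $\nu$.

Let $\omega$ be the affine function with $\omega(a)=s_I$ and $\omega(b)=s_{I'}$. Its slope is at most $2/s$ in modulus, so it is within $1/4$ of $s_I$ on $I$ and of $s_{I'}$ on $I'$. By \eqref{eq:sign}, it suffices to show that $\int\omega e\,d\nu\le Cr^\gamma$.

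Put $F=\omega\cdot(\hat T-\Lambda_a)$. Applying \eqref{eq:match} to $G(u,v)=\omega(u)(v-\Lambda_a(u))$ gives
\[
\int\omega e\,d\nu=\int F\,d(\nu-\hat\nu)+O(\delta/s),
\]
and $\delta/s\le r^2\le r^\gamma$. Define $F'$ by the product rule. At $a$ and $b$ we have $|F|\le Cs^\gamma$ and $|F'|\le Cs^{\gamma-1}$. Let $\Pi$ be the cubic with these values and derivatives. Then $\Pi(u)=s^\gamma\Pi_0((u-a)/s)$ with $\|\Pi_0\|\le C$. Hence $\|\Pi\|\le Cs^{\gamma-3}$, and
\[
\Bigl|\int\Pi\,d(\nu-\hat\nu)\Bigr|\le C\delta s^{\gamma-3}\le Cr^\gamma .
\]
Expand $F$ and $\Pi$ at the nearer of $a,b$. By \eqref{eq:taylor},
\[
|F-\Pi|\le C\bigl[(1+D/s)D^\gamma+s^{\gamma-2}D^2+s^{\gamma-3}D^3\bigr]\le C(D^\gamma+s^{\gamma-3}D^3).
\]
By \eqref{eq:local}, under either measure $D^2$ has integral at most $Cr^2$ and $D^3$ has integral at most $Cr^2s$. So $\int|F-\Pi|\,d(\nu+\hat\nu)\le C(r^\gamma+s^{\gamma-2}r^2)\le Cr^\gamma$.
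\end{proof}

When the two clusters are close, errors of opposite sign can cancel. To handle this, for $\gamma>1$ and each zero $z$ of $e$ put
$\rho(z)=(c_0|e'(z)|)^{1/(\gamma-1)}$, where $c_0$ is a small constant. Then $\rho(z)\le1$. If $\rho(z)>0$, then $e'$ does not vanish within distance $\rho(z)$ of $z$, so $e$ has no other zero there. It follows that
\begin{equation}\label{eq:pack}
\sum_z\rho(z)\le2 .
\end{equation}

\begin{lemma}\label{lem:tight}
Let $s\le8r$. Then either \eqref{eq:goal} holds, or $\gamma>1$, $I\ne I'$, and there is a zero $z$ of $e$ with $|z-p|\le10r$ and $\rho(z)>r$ such that
\begin{equation}\label{eq:exc}
\int|e|\,d\nu\le Cr^\gamma+C\rho(z)^{\gamma-3/2}\delta^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The support of $\nu$ lies within $10r$ of $p$, so $\int(u-p)^2d\hat\nu\le104r^2$. If $\hat\nu$ charged both components of the complement of $[p-16r,p+16r]$, then both of its intervals would lie in that complement, and this integral would exceed $256r^2$. So $\hat\nu$ misses one of the components.

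Let $z$ lie in the convex hull of the support of $\nu$, and put $w^2=\int(u-z)^2d\nu$, so that $w\le20r$. On the support of $\hat\nu$ we have $|u-z|^3\le\pm(u-z)^3+52r(u-z)^2$, with a fixed sign. Thus \eqref{eq:match} gives
\begin{equation}\label{eq:23}
\int(u-z)^2d\hat\nu\le w^2+C\delta,\qquad\int|u-z|^3d\hat\nu\le C(\delta+rw^2).
\end{equation}
The same bounds hold for $\nu$.

Apply \eqref{eq:match} to $G(u,v)=\Lambda_z(u)-v$. With \eqref{eq:taylor} and \eqref{eq:23}, this gives $|\int e\,d\nu|\le Cr^\gamma$. That proves \eqref{eq:goal} if $e$ has no zero in the hull. By \eqref{eq:sign}, it also does so if $I=I'$.

Otherwise take $z$ to be a zero in the hull. Then
\begin{equation}\label{eq:slope}
\int|e|\,d\nu\le|e'(z)|\,w+Cr^\gamma .
\end{equation}
This proves \eqref{eq:goal} if $\gamma=1$ or $\rho(z)\le r$. Suppose that $\rho=\rho(z)>r$. Apply \eqref{eq:match} to $G(u,v)=(u-z)(\Lambda_z(u)-v)$. Since $\Lambda_z(u)-T(u)=e'(z)(u-z)+O(|u-z|^\gamma)$, we obtain
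\[
|e'(z)|\,w^2\le C\delta+C\int|u-z|^{\gamma+1}d(\nu+\hat\nu).
\]
Now $|t|^{\gamma+1}\le\rho^{\gamma-1}t^2+\rho^{\gamma-2}|t|^3$ for all $t$. By \eqref{eq:23} and $r<\rho\le1$,
\[
|e'(z)|\,w^2\le C\rho^{\gamma-1}(w^2+\delta/\rho)=Cc_0|e'(z)|\,(w^2+\delta/\rho),
\]
where $C$ does not depend on $c_0$. Taking $Cc_0\le1/2$ gives $w^2\le\delta/\rho$. Substituting in \eqref{eq:slope} proves \eqref{eq:exc}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(3)]
We have $r_Q\le\tau+2\delta_Q^{1/3}$ and $n\tau=\tau^{-6}$. By \eqref{eq:concave}, the terms $Cr_Q^\gamma$ contribute $\lesssim\tau^\gamma+(n\tau)^{-\gamma/6}=2\tau^\gamma$ to $\Delta_n$.

It remains to sum the last term of \eqref{eq:exc}. Assign each cell that falls under the second alternative of Lemma \ref{lem:tight} to its zero $z$. Let $n_z$ be the total size of the cells assigned to $z$. These zeros have $\rho(z)>\tau$, so by \eqref{eq:pack} there are at most $2/\tau$ of them.

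Suppose that $Q$ is assigned to $z$ and $r_Q=2^i\tau$. Then $I$ and $I'$ are distinct, and both lie within $C2^i\tau$ of $z$. There are $O(4^i)$ such pairs of intervals. By the last assertion of Theorem \ref{thm:structure}(1), there are $O(4^i\lambda^3)$ such cells. If $i\ge1$, the minimality of $r_Q$ gives $|Q|\lesssim(2^i\tau)^{-6}=2^{-6i}n\tau$. Since $\sum_i4^i2^{-9i/2}<\infty$,
\[
\sum_{Q\text{ assigned to }z}|Q|\,\delta_Q^{1/2}\lesssim\sum_{Q\text{ assigned to }z}|Q|^{3/4}\lesssim(n_z+n\tau)^{3/4}.
\]
Also $\sum_z(n_z+n\tau)\le3n$, and $\rho(z)^{4\gamma-6}\le\rho(z)\tau^{4\gamma-7}$ because $\gamma\le7/4$. By H\"older's inequality and \eqref{eq:pack},
\begin{align*}
\frac1n\sum_z\rho(z)^{\gamma-3/2}(n_z+n\tau)^{3/4}
&\le Cn^{-1/4}\Bigl(\sum_z\rho(z)^{4\gamma-6}\Bigr)^{1/4}\\
&\le Cn^{-1/4}\tau^{\gamma-7/4}=C\tau^\gamma .\qedhere
\end{align*}
\end{proof}

\section{Negative results (proofs)}

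The lower bounds have a common source. A map $S$ with very large derivatives can be realized as a return map of a map with bounded derivatives, and the return time is only polylogarithmic in the size of those derivatives. This lets us embed a regression problem whose covariates follow an orbit of $S$.

\subsection{Smooth roots of rough maps}

We use the following observation twice. Let $F$ be a continuous interval map, and let $J,J'$ be disjoint closed intervals with $F(J)\subset J'$ and $F(J')\subset J$. Suppose that every orbit avoiding $J\cup J'$ stays in one interval on which $F$ is monotone. Then
\begin{equation}\label{eq:swap}
h(F)=\tfrac12\,h(F^2|_J).
\end{equation}
Indeed, the even terms of an orbit avoiding $J\cup J'$ form a monotone sequence. So an ergodic measure is carried either by $J\cup J'$ or by a periodic orbit, and the variational principle gives \eqref{eq:swap}.

Call a smooth function $S:\R\to[0,1]$ \emph{$A$-admissible} if it is constant on $(-\infty,0]$, vanishes on $[1,\infty)$, and has derivatives of orders $1,\dots,K$ bounded by $A$. We regard $S$ as a self-map of $[0,1]$. For $A\ge1$, the Lipschitz bound gives $h(S)\le\log A$.

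\begin{lemma}\label{lem:root}
For $A\ge3$ there are an integer $q\ge2$ with $(\log A)^{4/3}\le q\le2(\log A)^{K+1}$ and affine injections $\iota_1,\dots,\iota_q:[0,1]\to[0,1]$ with the following properties. The images are disjoint, and $\iota_q$ has slope $q^{-3}$. To each $A$-admissible $S$ there corresponds a $C(K)$-admissible map $T_S$, depending affinely on $S$, such that
\[
T_S\iota_j=\iota_{j+1}\ \ (j<q),\qquad T_S\iota_q=\iota_1S,\qquad h(T_S)=h(S)/q .
\]
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $g$ with $g=3/4$ on $(-\infty,-2]$, $g(t)=(1-t)/8$ on $[-1,0]$, and $g=0$ on $[1,\infty)$. Let $f$ be $A$-admissible, where $A\ge1$. Put $\kappa=A^{-1/(K+1)}/8$ and
\[
F(x)=\begin{cases}3/4-\kappa f(8x-1),&x\le1/2,\\ g((x-3/4)/\kappa),&x\ge1/2.\end{cases}
\]
Then $F$ is smooth, and its first $K$ derivatives are bounded by $C\max(\kappa A,\kappa^{-K})$. So $F$ is $C_1A^{K/(K+1)}$-admissible for some $C_1=C_1(K)\ge1$.

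Let $\iota(y)=(1+y)/8$ and $\iota'(y)=3/4-\kappa y$, with images $J$ and $J'$. Then $F\iota'=\iota$ and $F\iota=\iota'f$. Every point outside $[3/4-2\kappa,3/4-\kappa]$ enters $J'$ within two steps. By \eqref{eq:swap}, $h(F)=h(f)/2$. If $\iota_1,\dots,\iota_q$ satisfy the displayed relations for $f$, then $\iota'\iota_1,\iota\iota_1,\dots,\iota'\iota_q,\iota\iota_q$ satisfy them for $F$.

Start with $f=S$, $q=1$ and $\iota_1$ the identity. Apply the construction $j=\lceil(K+1)\log\log A\rceil$ times, updating the derivative bound each time. The final bound is at most
$C_1^{K+1}A^{(K/(K+1))^j}\le3C_1^{K+1}$.
We have $q=2^j$, and $\iota_q$ has slope $8^{-j}$. Each step is affine in $f$.
\end{proof}

Let $u$ be smooth and compactly supported in $(0,1)$, with $\|u\|_\beta\le1$. Put $a=q^{-3K}/2$. Define $\phi(\iota_qy)=\iota_qy+au(y)$, and let $\phi$ be the identity off the image of $\iota_q$. Then $|\phi'-1|\le1/2$, and $\phi$ and $\phi^{-1}$ have bounded H\"older norms. Hence
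\[
T_{S,u}=\phi\circ T_S\circ\phi^{-1}
\]
belongs to $\cH$ if $L_0$ is large, and it has entropy $h(S)/q$.

Let $y_i=S^iy_0$. The orbit of $\iota_1y_0$ under $T_{S,u}$ consists of the \emph{rounds}
\[
\iota_1y_i,\ \dots,\ \iota_{q-1}y_i,\ \iota_qy_i+au(y_i)\qquad(i\ge0).
\]
It is recurrent if $y_0$ is recurrent for $S$. With $N=\lfloor n/q\rfloor$, the data are contained in the vectors
\begin{equation}\label{eq:reg}
Z_i=w_0+y_iw_1+u(y_i)w_2+\text{noise},\qquad0\le i\le N.
\end{equation}
Here $w_0,w_1,w_2$ are fixed vectors with $|w_1|,|w_2|\le1$, and the noise coordinates are independent $N(0,\sigma^2)$ variables. An estimator $\hat T\in\cH$ gives an estimator $\hat u=(\hat T\iota_{q-1}-\iota_q)/a$ with Lipschitz constant at most $C/a$. It satisfies
\begin{equation}\label{eq:reduce}
\Delta_n\ge\frac{a}{2q}\,\mathcal E,\qquad\text{where }\ \mathcal E=\frac1N\sum_{i<N}|\hat u(y_i)-u(y_i)| .
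\end{equation}

\subsection{Logarithmic lower bounds}

Let $M=\lceil8\log n/\log\log n\rceil$, and let $B_0,B_1,\dots$ be independent Binomial$(M,1/2)$ variables. Let $(y_i)$ be the stationary sequence in $[1/4,1/2]$ defined by
\[
y_i=\frac14+\frac{B_i+y_{i+1}}{4(M+1)} .
\]
With $t(y)=(M+1)(4y-1)$, this reads $t(y_i)=B_i+y_{i+1}$. Fix three smooth functions:
\begin{itemize}
\item $\chi$, with values in $[0,1]$, compactly supported in $(0,1)$ and equal to $1$ on $[1/4,1/2]$;
\item $\zeta_1$, with values in $[0,1]$, of period $1$ and equal to the identity on $[1/4,1/2]$;
\item $\zeta_2$, of period $2$ and equal to $(-1)^j$ on $j+[1/4,1/2]$ for each integer $j$.
\end{itemize}
Put $S=\chi\cdot(\zeta_1\circ t)$ and $u_0=\eta\,\chi\cdot(\zeta_2\circ t)$, where $\eta=cM^{-\beta}$. Then $S$ is $A$-admissible with $A=CM^K$, and $\|u_0\|_\beta\le1$ if $c$ is small. Moreover,
\[
Sy_i=y_{i+1},\qquad u_0(y_i)=\eta(-1)^{B_i}.
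\]
By stationarity, $y_0$ is almost surely recurrent.

\begin{lemma}\label{lem:parity}
Consider \eqref{eq:reg} with these $y_i$ and with $u=\pm u_0$, the sign being uniform and independent of $(B_i)$. Suppose that $\sqrt n\le N\le n$ and $|w_1|\le\log M$. Then every estimator $\hat u$ with Lipschitz constant at most $\log n$ has $\E\,\mathcal E\ge\eta/2$.
\end{lemma}

\begin{proof}
We change the sign of $u$ one round at a time. Consider the change in round $i$, and condition on all $B_j$ with $j\ne i$. Given $B_i$, the mean of the data has the form $v_0+B_iv_1\pm(-1)^{B_i}v_2$, where only the last sign changes. For $j\le i$, the coefficient of $B_i$ in $y_j$ is $(4(M+1))^{-(i-j+1)}$. Hence $|v_1|\le|w_1|/M$.

The total variation distance caused by the change is at most the distance between the laws of $B_iv_1+\text{noise}$ given that $B_i$ is even and given that it is odd. Let $\varphi$ be the $N(0,\sigma^2)$ density. This last distance is the norm of an $M$th finite difference:
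\[
2^{-M}\Bigl\|\sum_{j=0}^M(-1)^j\binom Mj\varphi(\cdot-j|v_1|)\Bigr\|_1
\le|v_1|^M\|\varphi^{(M)}\|_1\le\Bigl(\frac{|w_1|}{\sigma M}\Bigr)^M\sqrt{M!}\,.
\]
It is at most $M^{-M/3}$. Summing over the rounds, the laws of the data under the two signs are within $(N+1)M^{-M/3}\le1/n$ of each other.

Let $\mu$ be the law of $y_0$. Since $\int(|\hat u-u_0|+|\hat u+u_0|)\,d\mu\ge2\eta$, we get $\E\int|\hat u-u|\,d\mu\ge\eta(1-1/n)$.

It remains to replace $\mu$ by the empirical law $\mu_N$ of $y_0,\dots,y_{N-1}$. Truncating the series for $y_i$ after $j=\lceil\log n\rceil$ terms changes it by at most $2^{-j}$ and gives a $j$-dependent sequence. Comparing distribution functions shows that the Wasserstein distance satisfies
\[
\E W_1(\mu_N,\mu)\le2^{1-j}+\sqrt{(2j+1)/N}\le n^{-1/5}.
\]
As $|\hat u-u|$ has Lipschitz constant at most $1+\log n$, the replacement costs $o(\eta)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(1)]
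The maps $T_{S,\pm u_0}$ have entropy at most $(\log A)/q\le(\log A)^{-1/3}$, which is below $h$ for large $n$. Also $q\le(\log\log n)^C$. Now combine \eqref{eq:reduce} with Lemma \ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Here and in the next proof, coordinates beyond the second start at $0$ and are mapped to $0$. So we may take $d=2$.

Fix a smooth $\chi_0:[0,1]\to[0,1]$ with $\chi_0=1$ on $[0,1/2]$ and $\chi_0(1)=0$. Define
\[
\tilde T_{n,\pm}(x,t)=\bigl(T_{\chi_0(t)S,\,\pm u_0}(x),\ t+(1-t)/n^2\bigr).
\]
These maps have bounded H\"older norms, because $T_S$ is affine in $S$. Their invariant measures are carried by $\{t=1\}$, so their entropy is zero. An orbit that starts at $t=0$ has $t\le1/n$ up to time $n$. Its first coordinate is therefore an orbit of $T_{S,\pm u_0}$, and replacing $\hat T(x,t)$ by $\hat T(x,0)$ changes the loss by $O(1/n)$. So the preceding lower bound applies.

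Let $\mathcal F$ be the uniform closure of all these maps. It is a compact subset of $\cH$. A limit as $n\to\infty$ has the form $(x,t)\mapsto(T_tx,t)$, where each $T_t$ is a uniform limit of interval maps whose entropies tend to zero. Entropy is lower semicontinuous on continuous interval maps \cite{Mis}, so $h(T_t)=0$. Every ergodic measure of the limit is carried by one fiber. Hence the limit has zero entropy.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:all}]
We use the extra coordinate as a clock, so that the perturbation acts at a fixed fraction of all times. Fix a smooth self-map $g$ of $[0,1]$ and disjoint closed intervals $J_1,\dots,J_4$, each mapped onto $[0,1]$. Fix a smooth partition of unity $\chi_1,\dots,\chi_4$ with $\chi_j=1$ on $J_j$.

Let $m=\lceil\log_2A\rceil$. Put $F_1(y)=y\pm u_0(y)/2$, $F_2=F_1^{-1}$ and $F_3=2^{-m}S$. Let $F_4$ be a fixed smooth self-map of $[0,1]$ with $F_4(y)=2y$ for $y\le1/4$. Then
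\[
T_\pm(t,y)=\Bigl(g(t),\ \sum_j\chi_j(t)F_j(y)\Bigr)
\]
belongs to $\cH$. Choose a point $t_0$ of period $3m+1$ for $g$ whose itinerary is $4^m(12)^m3$, and start from $(t_0,2^{-m}y_0)$. This point is almost surely recurrent.

In its $i$th round the second coordinate doubles from $2^{-m}y_i$ up to $y_i$. It then moves $m$ times to $y_i\pm u_0(y_i)/2$ and back, and finally passes to $2^{-m}y_{i+1}$. So the data have the form \eqref{eq:reg}, with $N=\lfloor n/(3m+1)\rfloor$ and $|w_1|\le\sqrt{3m+1}\le\log M$. For each of the $m$ clock positions $t\in J_1$, apply Lemma \ref{lem:parity} to $\hat u(y)=2(\hat T_2(t,y)-y)$, where $\hat T_2$ is the second coordinate of $\hat T$. Adding the bounds gives $\E\Delta_n\ge mN\eta/(4n)\ge c\psi_n$.
\end{proof}

\subsection{Lower bounds at zero entropy}

Let $p\le n$ be a power of two. For $1\le l\le p$, let the \emph{window} $W_l$ be the closed interval with center $c_l=1/4+l/(2p)$ and radius $1/(8p)$. Define cyclic permutations $\pi_p$ of $\{1,\dots,p\}$ recursively by
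\[
\pi_1(1)=1,\qquad\pi_{2p}(l)=p+\pi_p(l),\qquad\pi_{2p}(p+l)=l\qquad(l\le p).
\]
Put $l(i)=\pi_p^i(1)$.

\begin{lemma}\label{lem:design}
Let $N\le n$. Suppose that $t_0,\dots,t_N$ are all zero, or that they satisfy $2n^{-5}\le|t_i|\le3/(32p)$ and
\[
|t_j|\le|t_i|-2n^{-5}\quad\text{whenever } i<j,\ \ l(i)=l(j),\ \ t_it_j>0 .
\]
Then $y_i=c_{l(i)}+t_i$, $0\le i\le N$, is an orbit segment of an $n^{6K}$-admissible map $S$ with $h(S)=0$. In the first case the orbit is periodic.
\end{lemma}

\begin{proof}
Choose a smooth map $S_0$ that equals $c_{\pi_p(l)}$ on $W_l$ and is monotone between consecutive windows. Let it be constant to the left of $W_1$ and decrease to $0$ between $W_p$ and $1$. Its first $K$ derivatives can be taken to be $O(p^K)$. All orbits enter the invariant interval $[c_1,c_p]$.

We claim that a continuous map of this interval that follows $\pi_p$ on the centers, and is monotone between consecutive centers, has zero entropy. This is trivial for $p=1$. For $p>1$, such a map exchanges the hulls of the two halves of the set of centers. It is monotone on the right hull and on the gap between the hulls. So its square on the left hull is a map of the same kind for $\pi_{p/2}$, and the claim follows from \eqref{eq:swap} by induction. This settles the case in which all $t_i=0$.

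In the other case, fix a smooth $b:\R\to[0,1]$ supported in $(-1,1)$ with $b(0)=1$, and put
\[
S(y)=S_0(y)+\sum_{i<N}t_{i+1}\,b(n^5(y-y_i)).
\]
The bumps have disjoint supports, which lie in the windows and miss the centers. So $S$ is $n^{6K}$-admissible and $Sy_i=y_{i+1}$. The support of the $i$th bump is mapped into the segment between $c_{l(i+1)}$ and $y_{i+1}$, which meets only bumps of index at least $i+1$. Hence every orbit that enters a window eventually lands on the cycle of centers. It follows that $S=S_0$ almost everywhere for every $S$-invariant measure, so $h(S)=0$.
\end{proof}

In the remaining proofs we apply Lemma \ref{lem:root} with $A=n^{6K}$. Then $q\le(\log n)^C$, and $T_{S,u}$ has zero entropy. By \eqref{eq:reduce}, the bounds in Theorem \ref{thm:main} follow from corresponding bounds on $\E\,\mathcal E$ under a prior on $(S,u,y_0)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(2)]
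Let $p$ be the least power of two that is at least $N^{1/(2\beta+1)}$, and take all $t_i=0$. Let $u$ have a bump of height $\pm cp^{-\beta}$ at each center, with independent uniform signs. Each sign affects at most $N/p+2$ rounds, and $(N/p+2)p^{-2\beta}\le3$. So no rule guesses a given sign with probability above $1-c$. Hence $\E\,\mathcal E\ge cp^{-\beta}\ge cn^{-\beta/(2\beta+1)}$.
\end{proof}

For the next proof we use a standard estimate. Let $\xi$ and $\xi'$ be random variables bounded in modulus by $s\le1$, with equal moments of all orders less than $j$, where $j\in\{2,3\}$. After adding independent $N(0,\sigma^2)$ noise, their squared Hellinger distance satisfies
\begin{equation}\label{eq:hell}
H^2\le Cs^{2j}.
\end{equation}
Indeed, by Taylor's theorem the two densities differ at $y$ by at most $Cs^j\sup_{|t|\le1}|\varphi^{(j)}(y-t)|$, and both are at least $\inf_{|t|\le1}\varphi(y-t)$.

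\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(3)]
\emph{The exponent $\beta/7$.} Let $p$ be the least power of two that is at least $C_2N^{1/7}$, where $C_2$ is a large constant. Put $s=1/(32p)$. Let $\xi_0,\dots,\xi_N$ be independent with mean zero. Let $\xi_i$ take the values $-3$ and $2$ for $i<N/2$, and the values $-2$ and $1$ for $i\ge N/2$. Let $\omega_1,\dots,\omega_p$ be independent uniform signs. The numbers
\[
t_i=s\,\omega_{l(i)}\,\xi_i\,(1-in^{-3})
\]
satisfy the conditions of Lemma \ref{lem:design}.

Fix a smooth $\zeta$ that equals $1$ on $[-2.2,1.2]$ and is supported in $(-2.8,1.8)$. Put $u(c_l+st)=\eta\zeta(\omega_lt)$ on $W_l$, where now $\eta=cs^\beta$, and put $u=0$ elsewhere. Then $\|u\|_\beta\le1$. Whatever the values of $\omega$ and $\xi$, we have $u(y_i)=0$ for $i<N/2$ and $u(y_i)=\eta$ for $i\ge N/2$.

Thus changing $\omega_l$ affects \eqref{eq:reg} only by replacing $t_i$ with $-t_i$, in at most $N/p+2$ independent rounds. This preserves the first two moments of $t_i$. By \eqref{eq:hell}, the squared Hellinger distance is at most $C(N/p+2)s^6\le CC_2^{-7}$. For large $C_2$ the total variation distance is at most $1/2$.

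On the other hand, changing $\omega_l$ exchanges the values $u(c_l+2s\omega_l)=0$ and $u(c_l-2s\omega_l)=\eta$. Put
\[
E_l=\min\bigl\{\eta,\ |\hat u(c_l+2s\omega_l)|+|\hat u(c_l-2s\omega_l)-\eta|\bigr\}.
\]
For fixed $\hat u$, the values of $E_l$ for the two signs add up to at least $\eta$. Hence $\E E_l\ge\eta/4$.

By Hoeffding's inequality, with probability at least $1-1/n$ every window has at least $N/(10p)$ rounds $i<N$ with $\xi_i=2$, and at least $N/(10p)$ with $\xi_i=-2$. In those rounds $y_i$ is within $n^{-2}$ of $c_l+2s\omega_l$ or $c_l-2s\omega_l$, respectively. On this event
\[
\mathcal E\ge\frac1{10p}\sum_lE_l-\frac{C}{an^2}.
\]
Therefore $\E\,\mathcal E\ge c\eta\ge cn^{-\beta/7}$.

\emph{The exponent $1/4$.} Take $p=1$, $s=cN^{-1/4}$ and $t_i=s\xi_i(1-in^{-3})$, where the $\xi_i$ are independent uniform signs. Fix a function $u_1$, smooth and compactly supported in $(0,1)$, with $\|u_1\|_\beta\le1$ and $u_1(y)=c'(y-c_1)$ on $W_1$, where $c'>0$. Let $u=\pm u_1$ with a uniform sign.

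The mean of $Z_i$ given $t_i$ is $w_0+c_1w_1+t_i(w_1\pm c'w_2)$. By \eqref{eq:hell} with $j=2$, under either sign the law of the data is within squared Hellinger distance $CNs^4$ of the law in which all $t_i=0$. For small $c$, the two signs are therefore within total variation distance $1/2$. They give the values $\pm c's$ to $u(c_1+s)$. With probability at least $1-1/n$, at least $N/3$ of the points $y_0,\dots,y_{N-1}$ lie within $n^{-2}$ of $c_1+s$. As above, $\E\,\mathcal E\ge cs\ge cn^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:denoise}]
Use the last construction with $s=1/32$ and $u=0$. The sign $\xi_i$ affects only round $i$, and it shifts the mean of that round by at most $1$. So no rule guesses it with probability above $1-c$. The two possible values of the state $\iota_qy_i$ differ by at least $cq^{-3}$. There are $N$ such states among the first $n$, so the average expected error is at least $cq^{-4}\ge(\log n)^{-C}$.
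\end{proof}

\end{document}
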